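\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A sharp criterion for Sturmian optimization of cosine-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an even Lipschitz function on $\R/\Z$ that changes sign under the half-turn and is concave on $[-\frac14,\frac14]$. We prove that if $\max f$ exceeds one tenth of the Lipschitz constant of $f$, then each translate of $f$ has exactly one maximizing measure for the doubling map, and this measure is Sturmian. The constant $\frac1{10}$ is best possible, even among smooth functions. The result contains theorems of Bousch, of Anagnostopoulou, D\'iaz-Ordaz, Jenkinson and Richard, and of Gao. We also show that the optimal constant in a question of Gao is positive and lies between $\frac1{422}$ and $\frac1{50}$.
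\end{abstract}

\maketitle

\section{Introduction}

Let $Tx=2x$ on $\T=\R/\Z$. For a continuous function $f:\T\to\R$, write $\beta(f)$ for the largest value of $\int f\dif\mu$ among $T$-invariant Borel probability measures. A measure attaining it is a {\bf maximizing measure} of $f$; see \cite{Jen19} for a survey. Every closed semicircle carries exactly one invariant probability measure, and the measures obtained in this way are called {\bf Sturmian} \cite{BS94}.

A continuous $g$ is a {\bf calibrated sub-action} of $f$ if
\[
g(x)+\beta(f)=\max_{Ty=x}(f+g)(y),\qquad x\in\T.
\]
Following Bousch \cite{Bou00}, a Lipschitz $f$ satisfies the {\bf Sturmian condition} if, for some such $g$, the function $(f+g)(x)-(f+g)(x+\frac12)$ has exactly two zeros. Then $f$ has only one maximizing measure, which is Sturmian, and $g$ is unique up to a constant \cite[p.~497 and Lemme~C]{Bou00}.

Bousch verified this condition for all translates of $\cos2\pi x$. Anagnostopoulou, D\'iaz-Ordaz, Jenkinson and Richard \cite{ADJR12} proved Sturmian optimization for the translates of the piecewise linear cosine $1-4\operatorname{dist}(x,\Z)$. Both functions belong to the cone $\cC$ of Lipschitz functions such that
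\[
f(-x)=f(x),\qquad f(x+\tfrac12)=-f(x),\qquad f\text{ is concave on }[-\tfrac14,\tfrac14].
\]
For $f\in\cC$, let $\lip(f)$ be the Lipschitz constant, and let $\eta(f)=\|f''\|_\infty$, with the value $+\infty$ if $f'$ is not Lipschitz. The most general earlier result on $\cC$ that we know of is the following.

\begin{thm*}[{Gao \cite{Gao22}}]
Let $\kappa=\frac7{96}-\frac{\sqrt3}{36}=0.0248\ldots$. If $f\in\cC$ and $f(0)>\kappa\,\eta(f)$, then all translates of $f$ satisfy the Sturmian condition.
\end{thm*}

Since $f(0)\le\frac1{32}\eta(f)$ always holds, this hypothesis is restrictive. In particular it excludes the function of \cite{ADJR12}. We replace it by a weaker hypothesis that involves only the first derivative.

\begin{thmA}
Let $f\in\cC$ satisfy
\[
f(0)>\tfrac1{10}\lip(f).
\]
Then every translate of $f$ satisfies the Sturmian condition. Hence every translate has exactly one maximizing measure, and it is Sturmian.
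\end{thmA}

The ratio $f(0)/\lip(f)$ is $\frac1{2\pi}$ for the cosine and $\frac14$ for the piecewise linear cosine. If $\eta(f)<\infty$, then $|f'|$ grows from $0$ to $\lip(f)$ on $[0,\frac14]$ at rate at most $\eta(f)$, so that $\lip(f)^2\le2f(0)\eta(f)$. Therefore
\begin{equation}\label{eq:fifty}
f(0)>\tfrac1{50}\eta(f)\quad\Longrightarrow\quad f(0)>\tfrac1{10}\lip(f).
\end{equation}
Thus Theorem~A contains the three results above. Its hypothesis cannot be removed, and its constant cannot be lowered.

\begin{thmB}
For every $c<\frac1{10}$ there is a $C^\infty$ function $f\in\cC$ with $f(0)>c\lip(f)$, some translate of which has a maximizing measure that is not Sturmian.
\end{thmB}

Gao asked for the infimum $\kappa_*$ of the constants $\kappa>0$ for which his theorem holds. Theorems~A and~B settle this problem with $\lip(f)$ in place of $\eta(f)$. We do not determine $\kappa_*$ itself, but we obtain the following bounds.

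\begin{thmC}
We have $\frac1{422}<\kappa_*\le\frac1{50}$.
\end{thmC}

As in Fan, Schmeling and Shen \cite{FSS21}, we first solve Bousch's pre-Sturmian equation and then prove that the solution yields a calibrated sub-action. For a fixed semicircle this problem is linear in $f$, so it can be tested on trapezoidal functions. Piecewise linear test functions of this kind are familiar from majorization; compare Jenkinson \cite{Jen08}. The two main additional steps are an inequality for each trapezoid, in which the pre-Sturmian equation enters through a Lagrange multiplier, and a monotonicity property as the semicircle rotates.

In \S~\ref{se:pre} we set up the linear problem. Theorem~A is proved in \S~\ref{se:A}, and Theorems~B and~C in \S~\ref{se:sharp}. The following conventions apply from now on.
\begin{itemize}
\item The circle is rescaled to $\R/2\Z$, so that semicircles have length $1$. This divides $\lip(f)$ by $2$ and $\eta(f)$ by $4$.
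\item $|A|$ is the Lebesgue measure of $A$, and $t_+=\max\{t,0\}$.
\item Statements about derivatives and integrands hold almost everywhere.
\end{itemize}

\section{The pre-Sturmian equation}\label{se:pre}

\subsection{Bousch's construction}

We recall a construction from \cite[p.~503]{Bou00}; see also \cite{HJ07}. Let $f$ be Lipschitz with $f(x+1)=-f(x)$. Fix a semicircle $S=[y,y+1]$, and let $\tau$ be the inverse branch of $T$ with values in $[y,y+1)$. The exit time from $S$ is
\[
e(x)=\inf\{n\ge0:T^nx\notin S\}.
\]
It equals $\sum_{n\ge0}\one_{\tau^nS}$ almost everywhere. The sets $\tau^n(S^c)$, $n\ge0$, have measure $2^{-n}$ and partition the circle up to a null set. Put
\[
H=\sum_{n\ge0}2^{-n}f'\circ\tau^n,\qquad P=\int_SH=\int f'e,\qquad
R(x)=\int_y^x\big(H(t)-H(t+1)\big)\dif t .
\]
By dominated convergence, $P$ and $R(x)$ are continuous in $y$. We write $P^y$ and $R^y$ when $y$ varies.

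We always have $\int_{S^c}H=\int f'=0$. Suppose that the {\bf pre-Sturmian equation} $P=0$ holds. Then $H=h'$ for a Lipschitz function $h$ on the circle, and $R(x)=h(x)-h(x+1)$. For $g=h-f$ we have $(g\circ T)'=H$ on $S$, so there is a constant $\beta$ with
\begin{equation}\label{eq:flat}
f(x)+g(x)-g(Tx)=\begin{cases}\beta,&x\in S,\\ \beta-R(x+1),&x\notin S.\end{cases}
\end{equation}
Integrating against the Sturmian measure $\mu_S$ of $S$ and against Lebesgue measure gives
\begin{equation}\label{eq:beta}
\beta=\int f\dif\mu_S=\frac12\int_SR .
\end{equation}
If $R>0$ in the interior of $S$, then \eqref{eq:flat} shows that $\beta=\beta(f)$, that $g$ is calibrated, and that the Sturmian condition holds.

Conversely, assume the Sturmian condition, and let $S$ be the semicircle on which $(f+g)(x)\ge(f+g)(x+1)$. Differentiating the calibration equation gives $(f+g)'=H$. Hence $P=0$, and $R>0$ in the interior of $S$. We then call $S$ {\bf the semicircle of $f$}.

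\subsection{Trapezoids}

Fix $q\in\R$. For $0<b\le\frac12$ define
\[
f_b(x)=\min\{b,\,x-q,\,q+1-x\}\ \text{ on }[q,q+1],\qquad f_b(x+1)=-f_b(x).
\]
The translates of the members of $\cC$ are exactly the functions $f=\int f_b\dif\nu(b)$, where $\nu$ is a finite measure on $(0,\frac12]$. The measure is determined by $f'(q+t)=\nu((t,\frac12])$ for $0<t<\frac12$. Its mass is $\lip(f)$, and
\[
\Gamma:=\max f=\int b\dif\nu(b).
\]
Thus in Theorem~A we may assume that \emph{$\nu$ is a probability measure and $\Gamma>\frac15$}.

Let $P_b$ and $R_b$ be the quantities attached to $f_b$, so that $P=\int P_b\dif\nu$ and $R=\int R_b\dif\nu$. Put
\[
\sigma=y-q,\qquad \gamma=y/2\pmod 1.
\]
Except in \S~\ref{sse:rotate}, we use the coordinate $t=x-y$. In it
\[
S=[0,1],\qquad Tt=2t+2\gamma\pmod2 .
\]
Let $U(t)=\int_0^te$. Since $|\tau^nS|=2^{-n}$, we have $U(1)=2$ and
\begin{equation}\label{eq:Ugen}
U(t)\le nt+2^{1-n},\qquad n=1,2,\dots
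\end{equation}

For $0\le\sigma\le\frac12$ we shall always write
\[
a=b-\sigma,\qquad a'=1-\sigma-b,\qquad I_b=[a',\min\{1,1+a\}],\qquad w_b=\int_{I_b}(e-1).
\]
On $S$ we have $f_b'=\one_{[0,a_+]}-\one_{I_b}$. Hence
\begin{equation}\label{eq:Pb}
P_b=\begin{cases}-2b-w_b,&b\le\sigma,\\
U(a)-a-2\sigma-w_b=U(a)+U(a')-2,&b\ge\sigma.\end{cases}
\end{equation}
In particular, by \eqref{eq:Ugen} with $n=2$,
\begin{equation}\label{eq:Pup}
P_b\le-2b\quad(b\le\sigma),\qquad P_b\le1-4\sigma\quad(b\ge\sigma).
\end{equation}

\subsection{A formula for $R_b$}

Fix $0<X\le\frac12$, let $J=[0,X]$, and set
\[
K=\sum_{n\ge0}\big(\one_{\tau^nJ}-\one_{\tau^n(J+1)}\big),\qquad V(t)=\int_0^tK,\qquad \zeta=V(2\gamma).
\]
Then $R(X)=\int f'K$, and $V$ is a function on the circle. The sets $\tau^n(J+1)$ are disjoint up to null sets, so $\one_J-1\le K\le e$. In particular $V$ is nondecreasing on $J$.

Let $\Theta(t)=\min\{t,X\}$ on $[0,1]$ and $\Theta(t)=(X+1-t)_+$ on $[1,2]$. Integrating $K=\one_J-\one_{J+1}+\one_S\cdot K\circ T$ gives
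\begin{equation}\label{eq:V}
V=\Theta+\one_S D,\qquad\text{where } D(t)=\tfrac12\big(V(Tt)-\zeta\big).
\end{equation}
Since $f'(t+1)=-f'(t)$, we have $R(X)=2\int_Jf'+\int_Sf'D'$. Therefore, if $0\le\sigma\le\frac14$ and $X\le\frac12-\sigma$,
\begin{equation}\label{eq:Rb}
R_b(X)=\begin{cases}D(a')-D(1+a),&b\le\sigma,\\
2\min\{a,X\}+D(a)+D(a'),&b\ge\sigma.\end{cases}
\end{equation}

\begin{lem}\label{lem:V}
The following hold.
\begin{itemize}
\item[(i)] $\zeta$ is the weighted mean of the numbers $\Theta(T^j0)$, $1\le j\le e(0)$, with weights proportional to $2^{-j}$. So $0\le\zeta\le X$, and $\zeta\le\gamma+\frac X2$ if $0\le\gamma\le\frac12$.
\item[(ii)] $0\le V\le2X-\zeta$.
\item[(iii)] For $t\in S$ we have $D(t)\ge-\min\{t,\frac\zeta2\}$. If $Tt\in[X,1]$, then $D(t)\ge\frac X2-\frac34\zeta$.
\end{itemize}
\end{lem}

\begin{proof}
Iterating \eqref{eq:V} from $t=T0=2\gamma$ gives $\sum_{j=1}^{e(0)}2^{-j}(\Theta(T^j0)-\zeta)=0$. As $\sum2^{-j}\le1$, it follows that
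\begin{equation}\label{eq:zeta}
M-\zeta\ge\sum_{j=1}^{e(0)}2^{-j}\big(M-\Theta(T^j0)\big)\qquad\text{for all }M\ge X.
\end{equation}
Taking $M=X$ and keeping the first term completes the proof of (i).

The bounds in (ii) are clear outside $S$, and $V\ge0$ on $J$. On $S$ we have $V\le X-\frac\zeta2+\frac12V\circ T$, with equality on $[X,1]$. Applying this at a maximum and at a minimum of $V$ gives (ii).

Finally, (iii) follows from $D'\ge-1$, from $V\ge0$, and from $V\ge X-\frac\zeta2$ on $[X,1]$.
\end{proof}

\subsection{Estimates on the exit time}

Let $0<\gamma<\frac12$ and $\eps=\frac12-\gamma$. Split $S$ into
\[
L=[0,\eps],\qquad G=(\eps,1-\gamma),\qquad C=[1-\gamma,1].
\]
Their images under $T$ are $[2\gamma,1]$, $S^c$ and $[0,2\gamma]$. So $e=1$ on $G$ and $e\ge2$ on $L\cup C$. On $C$ we have $e\ge3$ if $\gamma\le\frac16$, and $e\ge4$ if $\gamma\le\frac1{14}$. Put
\[
u=u(\gamma)=\int_C(e-1)=\tfrac12U(2\gamma).
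\]
Then $\int_L(e-1)=1-u$. Consequently
\begin{equation}\label{eq:U12}
U(t)\le t+1-u\ \text{ on }L\cup G,\qquad U(t)\le2t+\tfrac12+\gamma-u\ \text{ on }L,
\end{equation}
and the first bound is an equality on $\overline G$.

\begin{lem}\label{lem:u}
The function $u$ is nondecreasing, and $u(\gamma)+u(\frac12-\gamma)=1$. It equals
\[
\tfrac{1+34\gamma}{15}\text{ on }[\tfrac1{30},\tfrac1{15}],\qquad
\tfrac{1+10\gamma}{7}\text{ on }[\tfrac1{14},\tfrac17],\qquad
\tfrac{1+2\gamma}{3}\text{ on }[\tfrac16,\tfrac13].
\]
Moreover, for $t\in L$,
\begin{equation}\label{eq:U3}
U(t)-3t\le\begin{cases}u/4,&\frac1{14}\le\gamma\le\frac16,\\ \frac13(4\gamma-1)_+,&\frac16\le\gamma\le\frac13.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The map $F(t)=\lfloor t\rfloor+\frac12(t-\lfloor t\rfloor)-\gamma$ lifts $\tau|_{[0,1)}$ to $\R$. It increases with $t$ and decreases with $\gamma$. For $t\in[0,1)$, the number of $0\le j<n$ with $\tau^jt<2\gamma$ is $-\lfloor F^nt\rfloor$. Hence
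\[
U(2\gamma)=-\sum_{n\ge1}2^{-n}\int_0^1\lfloor F^nt\rfloor\dif t,
\]
which is nondecreasing in $\gamma$. The reflection $t\mapsto1-t$ exchanges $\gamma$ with $\eps$ and $L$ with $C$, which gives the symmetry.

On $L$ we have $U(t)=t+\frac12U(Tt)-u$. For $\gamma$ in the three listed intervals, the orbit $2\gamma,6\gamma,14\gamma$ stays in $L$ until its third, second or first term respectively, and that term lies in $\overline G$. Substituting in $2u=U(2\gamma)$ gives the three formulas.

For \eqref{eq:U3}, note that $U(\eps)-3\eps=2\gamma-u$. If $\frac16\le\gamma\le\frac13$, then $e=2$ on an initial segment of $L$ and $e\ge3$ on the rest. So $U(t)-3t$ is largest at $0$ or at $\eps$. If $\frac1{14}\le\gamma\le\frac16$, let $z=\frac14-\frac32\gamma$. Then $e=2$ on $(z,z+\frac14)$ and $e\ge3$ on the rest of $L$, so the maximum is at $z$ or at $\eps$. Here $2\gamma-u\le0$, and $U(z)-3z=\frac14\int_{6\gamma}^1(e-1)\le\frac u4$.
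\end{proof}

We shall use the values
\[
u(\tfrac1{20})=0.18,\quad u(\tfrac1{15})=\tfrac{49}{225},\quad u(\tfrac1{14})=\tfrac{12}{49},\quad u(\tfrac1{10})=\tfrac27,\quad u(\tfrac16)=\tfrac49 .
\]

\section{Sturmian optimization}\label{se:A}

In this section $\nu$ is a probability measure and $\Gamma>\frac15$.

\subsection{Statement of the main estimate}

The function $f$ attains its maximum at $t=\frac12-\sigma$. The next proposition controls $R$ to the left of this point. Let $W=(\eps,\frac12-\sigma]$ if $0<\sigma<\gamma<\frac12$, and let $W=\varnothing$ otherwise.

\begin{prop}\label{prop:left}
Suppose that $0\le\sigma\le\frac14$ and $P\ge0$. Then:
\begin{itemize}
\item[(i)] $R>0$ on $(0,\frac12-\sigma]\setminus W$;
\item[(ii)] $R'>0$ on some interval $(0,\delta)$;
\item[(iii)] if $P=0$, then $R\ge\beta$ on $W$.
\end{itemize}
\end{prop}

The case $\sigma=0$ will follow from the next lemma, which needs no assumption on $P$ or $\gamma$.

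\begin{lem}\label{lem:zero}
If $\sigma=0$ and $0<X\le\frac12$, then $R_b(X)\ge\min\{1,\frac52X\}\,(b-\frac15)$ for all $b$.
\end{lem}

\begin{proof}
By \eqref{eq:Rb} and Lemma~\ref{lem:V}, $R_b(X)\ge X$ for $b\ge X$, which suffices. For $b\le X$ we have
\[
R_b(X)\ge\max\{b-\tfrac\zeta2,\,2b-\zeta\}.
\]
This suffices if $\zeta\le\frac25$, since then $\zeta\le\min\{X,\frac25\}$. It also suffices if $b\ge0.3$. So assume that $\zeta>\frac25$ and $b\le0.3$, and take $\gamma\in[0,1)$.

We claim that $0.35<\gamma<0.55$. The other values are excluded by Lemma~\ref{lem:V}(i) and by \eqref{eq:zeta} with $M=\frac12$, as follows.
\begin{itemize}
\item If $\gamma\le0.15$, then $\zeta\le\gamma+\frac14\le\frac25$.
\item If $0.15\le\gamma\le\frac16$, then $e(0)\ge3$ and $T0,T^30\in[0,\frac13]$. So $\zeta\le\frac12-\frac5{48}$.
\item If $\frac16<\gamma<\frac13$, then $\zeta=\frac23\Theta(2\gamma)+\frac13\Theta(6\gamma)\le\frac7{18}$.
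\item If $\frac13\le\gamma\le0.35$, then $T^20\in[0,0.1]$. So $\zeta\le\frac25$.
\item If $\gamma\ge0.55$, then $\zeta=\Theta(2\gamma)\le\frac25$.
\end{itemize}

Let $s=T(1-b)=2\gamma-2b\in(0.1,1.1)$. If $s\ge0.35$, then $V(s)\ge0.1$, so $D(1-b)\ge-\frac15$. With $D(b)\ge-b$ this gives $R_b(X)\ge b-\frac15$. If $s<0.35$, then $Tb=s+4b\in(1,2)$, and $V(Tb)+V(s)\ge X+1-4b-\frac\zeta2$. Hence
\[
R_b(X)\ge\tfrac12(X+1)-\tfrac54\zeta\ge\tfrac18>b-\tfrac15.\qedhere
\]
\end{proof}

\subsection{A lower bound for each trapezoid}

In this subsection and the next, $0<\gamma<\frac12$ and $0\le\sigma\le\frac14$. Define a convex increasing function $r$ on $L$ as follows.
\begin{itemize}
\item If $\gamma\ge\frac1{10}$, its graph is the broken line through $(0,0)$, $(\min\{\frac1{12},\frac\eps4\},\frac14)$ and $(\eps,\frac74)$.
\item If $\gamma<\frac1{10}$, then $r(t)=t/\Lambda$. Here $\Lambda=\frac15$ for $\gamma>\frac1{14}$, and $\Lambda=\min\{u,\frac17\}$ for $\gamma\le\frac1{14}$.
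\end{itemize}
In the second case $\Lambda\ge2\gamma$. For $b\ge\sigma$, let $\theta_b$ be $1$, $\frac54$ or $\frac32$ according as none, one or both of $a,a'$ lie in $L$.

\begin{lem}\label{lem:profile}
Let $0<X\le\min\{\eps,\frac12-\sigma\}$. There is $c>0$, with $c\ge X$ if $X\le2\gamma$, such that
\[
\frac{R_b(X)}c\ge\begin{cases}-\frac12,&b\le\sigma,\\ r(a)-\frac12,&0\le a\le X,\\ \theta_b,&a\ge X.\end{cases}
\]
\end{lem}

\begin{proof}
The first and third bounds hold whenever
\begin{equation}\label{eq:c}
\max_{[0,2\gamma]}V\le c\le2X-\zeta .
\end{equation}
Indeed, let $b\le\sigma$, so that $I_b\subset G\cup C$. If $I_b\subset G$, then $R_b(X)\ge0$, because $D'=K\circ T\le0$ on $G$. Otherwise $T(1+a)\in[0,2\gamma]$, and $R_b(X)\ge-\frac12V(T(1+a))\ge-\frac c2$. For $a\ge X$, Lemma~\ref{lem:V}(iii) gives $R_b(X)\ge\theta_b(2X-\zeta)$. Note that the maximum in \eqref{eq:c} is always at most $2X-\zeta$, and equals $\zeta$ when $X\ge2\gamma$.

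Now let $0\le a\le X$. If $Ta\le X$, then $D(a)\ge0$, since $V$ is nondecreasing on $J$. Together with Lemma~\ref{lem:V}(iii), this shows that for every $z\ge\zeta$,
\begin{equation}\label{eq:ramp}
R_b(X)\ge\max\{a,2a-d\}-\tfrac z2,\qquad d=(\tfrac34z-\tfrac X2)_+ .
\end{equation}

Suppose first that $X\le2\gamma$ or $\gamma\ge\frac1{10}$. Take $z=\zeta$ if $X\le2\gamma$, and $z=\gamma+\frac X2$ otherwise. Then $\frac23X\le z\le X$. The lower bound comes from $\zeta=V(2\gamma)\ge X-\frac\zeta2$ in the former case and from $X\le6\gamma$ in the latter. So $c=2X-z$ satisfies \eqref{eq:c}, and $d\le\min\{\frac\gamma2,\frac X4\}\le\frac1{12}$. The right side of \eqref{eq:ramp}, divided by $c$, is at least $-\frac12$ at $a=0$. It equals $-\frac14$ at $a=d$ and $\frac54$ at $a=X$, and it is affine between these points. Since $r$ is convex, $r(d)\le\frac14$ and $r(X)\le\frac74$, the second bound follows.

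Suppose next that $X>2\gamma$ and $\gamma<\frac1{10}$. We have $\zeta\le\frac14+\frac\gamma2$ and $\zeta\le U(2\gamma)=2u$, so $\zeta\le2\Lambda$. Thus $c=\min\{X,2\Lambda\}$ satisfies \eqref{eq:c}. Use \eqref{eq:ramp} with $z=\zeta$. As $c/\Lambda\le2$, it is enough to check the second bound at $a=0$, where it is clear, and at $a=d$, where it reads
\[
\tfrac12(c-\zeta)\ge d\,(c/\Lambda-1).
\]
If $c=X$, the left side is at least $\frac14(X-2\gamma)$. The right side is at most this, because $d\le\frac\gamma2$ and $\Lambda\ge2\gamma$. If $c=2\Lambda$ and $d>0$, then $X<6\gamma$, and $d+\frac\zeta2\le\frac54\gamma+\frac X8\le\Lambda$, as required.
\end{proof}

\subsection{Choice of the multipliers}

\begin{lem}\label{lem:mult}
There are $\lambda\ge0$ and $0<k\le\frac25$ such that $\Psi_b=b+\lambda P_b$ satisfies
\begin{itemize}
\item[(M1)] $\Psi_b\le\frac15-\frac k2$ for $b\le\sigma$;
\item[(M2)] $\Psi_b\le\frac15-\frac k2+k\,r(a)$ for $a\in L$;
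\item[(M3)] $\Psi_b\le\frac15+k\,\theta_b$ for $b\ge\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf Case 1.} One of the following holds:
\begin{itemize}
\item[(a)] $\sigma\le\frac1{30}$;
\item[(b)] $\sigma\le\frac1{20}$ and $\gamma\notin[\frac1{10},\frac15)$;
\item[(c)] $\gamma\le\sigma\le\frac1{10}$ and $\gamma+\frac32\sigma\le\frac15$.
\end{itemize}
Take $\lambda=0$ and $k=\frac25-2\sigma$. Then (M1) is clear, and (M2) reads $a\le k\,r(a)$. This holds because in the three subcases $k\ge\frac13,\frac3{10},\frac15$ and $r(a)\ge3a,\frac{10}3a,5a$ respectively. Condition (M3) holds whenever $k\theta_b\ge\frac3{10}$. This leaves subcase (c) with $a'\notin L$. There $\theta_b=\frac54$ and $b<\frac12-\sigma+\gamma\le\frac15+\frac54k$.

\smallskip
From now on we exclude Case~1, and take $k=\frac25$ and $\lambda=1/m$ with $m\ge2$. By \eqref{eq:Pb}, (M1) becomes $(m-2)b\le w_b$, which is trivial for $m=2$. Condition (M2) becomes
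\begin{equation}\label{eq:M2}
m\Psi_b=(m-2)\sigma+(m-1)a+U(a)-w_b\le\tfrac25m\,r(a).
\end{equation}
The bound in (M3) is $\frac35$, $\frac7{10}$ or $\frac45$. For $b\ge\sigma$, either $I_b\subset C$ or $I_b\supset C$, and in the latter case $w_b\ge u$.

The following observation will be used twice.

\smallskip
$(*)$ \emph{If $\frac1{14}<\gamma<\frac16$, $I_b\supset C$ and $(m-2)\sigma\le5(\frac25-u)_+^2$, then \eqref{eq:M2} holds.}

\smallskip
Indeed, by \eqref{eq:U3}, $m\Psi_b\le(m+2)a-Q$ with $Q=\frac34u-(m-2)\sigma$. If $\gamma<\frac1{10}$, then $u\ge\frac{12}{49}$ gives $Q>0$, and $(m+2)a\le2ma=\frac25m\,r(a)$. If $\gamma\ge\frac1{10}$, it suffices to check the three vertices of $r$. Since $\eps\le\frac25$, we need
\[
Q\ge\max\{0,\ \tfrac16-\tfrac m{60},\ \tfrac15-\tfrac3{10}(m-2)\}.
\]
This holds because $u\ge\frac27$ gives both $Q>0.148$ and $Q\ge\frac3{14}-\frac14(m-2)$.

\smallskip
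{\bf Case 2: $\gamma\ge\frac16$.} Take $m=2$. Here $u\ge\frac49$. By \eqref{eq:U12}, $2\Psi_b\le2a+1-2u$ if $I_b\supset C$, and $2\Psi_b\le a+1-u$ if $I_b\subset C$. Both bounds are less than $\frac65$, which proves (M3).

Let $s=\frac1{15}$ if $\gamma\le\frac14$, and $s=\frac1{10}$ otherwise, so that $2\sigma\ge s$. For $a\in L$ we have $w_b\ge\min\{a+2\sigma,u\}\ge a+s$. Thus \eqref{eq:M2} follows from
\[
U(a)\le s+\tfrac45r(a),\qquad r(a)=\max\{a/\eps,\ 2a/\eps-\tfrac14\}.
\]
For $\gamma\le\frac14$, \eqref{eq:U3} gives $U(a)\le3a$, while $\frac45r(a)\ge3a-\frac1{20}$. For $\frac14<\gamma\le0.32$, it gives $U(a)\le3a+\frac1{10}$, while $\frac45r(a)\ge3a$. For $\gamma\ge0.32$ we have $\frac45r(a)\ge\frac{40}9a$. Averaging \eqref{eq:Ugen} for $n=4,5$ with weights $\frac59,\frac49$ gives $U(a)\le\frac{40}9a+\frac7{72}$, which is enough.

\smallskip
{\bf Case 3: $\gamma<\frac16$ and $\sigma\ge\gamma$.} Take $m=2$. We claim that
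\begin{equation}\label{eq:three}
3\sigma+u-2\gamma\ge\tfrac3{10}.
\end{equation}
For $\sigma\ge\frac1{10}$ this follows from $u\ge2\gamma$. For $\gamma\ge\frac1{14}$ the left side is at least $\frac1{14}+\frac{12}{49}$. In the remaining case $u\ge3\gamma$, and $3\sigma>\frac25-2\gamma$ because (c) fails. So the left side exceeds $\frac25-\gamma$.

For $b\ge\sigma$ we now have $a\in L$ and $I_b\supset C$. If $a'\notin L$, then $a<\frac12-2\sigma+\gamma$, and \eqref{eq:U12} and \eqref{eq:three} give
\[
2\Psi_b\le3a+\tfrac12+\gamma-2u\le2-2(3\sigma+u-2\gamma)\le\tfrac75 .
\]
If $a'\in L$, we use $a\le a'$ and $a+a'=1-2\sigma$ to get
\[
2\Psi_b=U(a)+a+U(a')-a'-1\le2-2(2\sigma+u-\gamma)\le\tfrac85 .
\]
The last step follows on multiplying \eqref{eq:three} by $\frac23$. This proves (M3).

For $\gamma>\frac1{14}$, (M2) follows from $(*)$. For $\gamma\le\frac1{14}$, let $n\ge4$ be the least integer with $2^{1-n}\le u$. Then $2\Psi_b\le(n+1)a$ by \eqref{eq:Ugen}. Also $(n+1)\Lambda\le\frac45$, because $\Lambda\le\frac17$, and $\Lambda<2^{2-n}$ if $n\ge5$. This proves (M2).

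\smallskip
In the last two cases $\sigma<\gamma<\frac16$. Put $\Pi=1-2u-2\sigma$. Then (M3) holds as soon as $m\ge10\Pi$. Indeed, if $I_b\supset C$, then $P_b\le\Pi$. If $I_b\subset C$, then $b\le\frac16$ and $P_b\le U(\frac16)\le\frac34$. Either way $\Psi_b\le\frac35$. We also note that
\begin{equation}\label{eq:quad}
(10\Pi-2)\sigma=\sigma(8-20u-20\sigma)\le5(\tfrac25-u)_+^2 .
\end{equation}

{\bf Case 4: $\sigma<\gamma\le\frac1{14}$.} Here $\sigma>\frac1{20}$, $u\ge0.18$ and $r(a)=7a$. Take $m=2+0.171/\sigma$, so that $4<m<6$. If $\sigma\le\frac1{15}$, then $u\ge u(\sigma)$ bounds the left side of \eqref{eq:quad} by $\frac13\sigma(20-196\sigma)\le\frac{25}{147}<0.171$. If $\sigma>\frac1{15}$, then $u\ge\frac{49}{225}$ bounds it by $0.167$. Hence $m\ge10\Pi$.

For (M2), we have $I_b\supset C$, and \eqref{eq:Ugen} with $n=8$ gives
\[
m\Psi_b\le0.171+(m+7)a+\tfrac1{128}-0.18\le\tfrac{14}5ma .
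\]

For (M1), let $b\le\sigma$. If $I_b\subset C$, then $w_b\ge6b$, which suffices. Otherwise $I_b\cap C$ is the initial segment of $C$ of length $l=b+\gamma-\sigma\ge b\gamma/\sigma$, and it suffices to show that $w_b\ge0.18\,l/\gamma$. For $\gamma\ge\frac1{15}$ this follows from $w_b\ge3l$. For $\gamma\le\frac1{15}$ we have $T^3C=[6\gamma,14\gamma]\subset L\cup\overline G$. So $e\ge5$ on an initial segment of $C$ and $e=4$ on the rest. Since $u\ge3\gamma$, it follows that
\[
w_b\ge\min\{4l,\ u-3(\gamma-l)\}\ge\min\{4\gamma,u\}\,l/\gamma\ge0.18\,l/\gamma .
\]

{\bf Case 5: $\sigma<\gamma$ and $\frac1{14}<\gamma<\frac16$.} Take $m=\max\{2,10\Pi\}$. Since $u\ge\frac{12}{49}$, we have $m\le6$, and \eqref{eq:quad} gives $(m-2)\sigma\le0.121<2\gamma$. So for $b\le\sigma$,
\[
w_b\ge2|I_b\cap C|=2\min\{2b,\ b+\gamma-\sigma\}\ge\min\{4,2\gamma/\sigma\}\,b\ge(m-2)b .
\]
This is (M1).

If $I_b\supset C$, then (M2) follows from $(*)$. Otherwise $2\sigma<\gamma$, which forces $\gamma\ge\frac1{10}$ because (b) fails. Then $w_b\ge2a+4\sigma$, and \eqref{eq:U3} gives $m\Psi_b\le ma+\frac u4-(6-m)\sigma$. As $\sigma>\frac1{30}$ and $\frac27\le u\le\frac49$,
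\[
(6-m)\sigma\ge\tfrac1{30}\min\{4,\ 20u-\tfrac{10}3\}\ge\tfrac u4 .
\]
Since $r(a)\ge3a$, \eqref{eq:M2} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:left}}

The function $f'$ has bounded variation and each $\tau^n$ is piecewise affine. So $H$, and hence $R'$, has one-sided limits everywhere. For (ii) it is therefore enough to show that $\liminf_{X\searrow0}R(X)/X>0$. If $\sigma=0$, the proposition follows by integrating Lemma~\ref{lem:zero}. Assume that $\sigma>0$.

\smallskip
{\bf The case $-\frac12\le\gamma\le0$.} Here $\tau t=\frac12(t+o)$ in the interior of $S$, where $o=-2\gamma$. Suppose that $o\ge\frac12$. Then every interval $\tau^nS$ has its midpoint in $[\frac12,1]$, so $\int_0^te\le\int_{1-t}^1e$. This gives $P_b<0$ for all $b$, a contradiction. Hence $o<\frac12$.

For $0<t<\frac12$ and $n\ge1$ we then have $\tau^nt<\frac12$ and $\tau^nt<\tau^n(t+1)$. Now $f_b'(s)\ge f_b'(s')$ whenever $0<s<\frac12$ and $s<s'<1$. Therefore $R'\ge2f'$ on $(0,\frac12)$. We have $f'\ge0$ on $(0,\frac12-\sigma)$, and $f'(0+)=\nu((\sigma,\frac12])>0$ by \eqref{eq:Pup}. This proves (i) and (ii).

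\smallskip
{\bf The case $0<\gamma<\frac12$.} Let $0<X\le\min\{\eps,\frac12-\sigma\}$. Lemmas~\ref{lem:profile} and~\ref{lem:mult} give
\[
b+\lambda P_b\le\tfrac15+kR_b(X)/c\qquad\text{for all }b.
\]
Integrating and using $P\ge0$, we get $R(X)\ge\frac52c\,(\Gamma-\frac15)$. This proves (i) and (ii).

For (iii), we first show that $\eps>\frac1{20}$. Otherwise $1-u\le0.18$ by Lemma~\ref{lem:u}. By \eqref{eq:Pb} and \eqref{eq:U12}, $b+P_b$ is negative for $b\le\sigma$. For $b\ge\sigma$ it is at most $1-u$ if $I_b\subset C$, and at most $\frac32-2u$ if $I_b\supset C$. So $\Gamma+P\le0.18$, a contradiction.

Now let $P=0$ and $X\in W$, and put $Z=\tau(X+1)=\frac X2+\eps$. By \eqref{eq:flat}, $h(X+1)=-f(X)+h(Z)-\beta$. Thus
\[
R(X)-\beta=f(X)+h(X)-h(Z).
\]
The interval $A$ between $X$ and $Z$ lies in $G$. So the sets $\tau^nA$, $n\ge0$, are disjoint, their union $\Omega$ has measure $2|A|$, and $\int_AH=\int_\Omega f'$.

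If $X\le Z$, then $|\Omega|=2\eps-X\le X$, and $\int_\Omega f_b'\le\min\{b,X\}\le f_b(X)$. Hence $R(X)\ge\beta$. If $X>Z$, then $f'\ge0$ on $A$, so $\int_\Omega f'\ge-|A|=\eps-\frac X2$. Also $f_b(X)\ge\min\{b,X\}\ge2bX$, so $f(X)\ge\frac25X$. Hence $R(X)-\beta\ge\eps-\frac X{10}\ge0$. \qed

\subsection{Proof of Theorem~A}\label{sse:rotate}

We return to the coordinate $x$. The remaining part of the semicircle is handled by letting $y$ vary.

\begin{lem}\label{lem:rotate}
Let $0<y_1-y_0<\frac13$, and suppose that $(R^{y_0})'>0$ on $A=[y_0,y_1]$. Then $R^{y_1}(x)\le R^{y_0}(x)$ for $x\in[y_1-1,y_0]$. The inequality is strict for $x=y_0$.
\end{lem}

\begin{proof}
Let $\tau_i$ and $H_i$ correspond to $y_i$. Define $\phi(t+1)=(R^{y_0})'(t)$ for $t\in A$, and $\phi=0$ outside $A+1$. The two branches differ exactly where $\tau_1$ takes values in $A+1$, and there $\tau_0=\tau_1-1$. So $\Delta=H_1-H_0$ satisfies $\Delta=\frac12(\Delta-\phi)\circ\tau_1$, whence
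\[
\Delta=-\sum_{n\ge1}2^{-n}\phi\circ\tau_1^n\le0 .
\]
Consequently
\[
R^{y_0}(x)-R^{y_1}(x)=\int\phi+\int_x^{y_1}\big(\Delta(t)-\Delta(t+1)\big)\dif t
\ge\int\phi-\sum_{n\ge1}\int_{\tau_1^n(x,y_1)}\phi .
\]
The interval $(x,y_1)$ lies outside $[y_1,y_1+1]$, so the sets $\tau_1^n(x,y_1)$ are disjoint. Hence the right side is nonnegative.

For $x=y_0$ the union of these sets has measure $|A|$. Equality would force it to be $A+1$ up to a null set. Then the arc $T(A+1)$, of length $2|A|$, would meet both $A$ and $A+1$. This is impossible for $|A|<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The reflection $x\mapsto-x$ commutes with $T$ and changes the sign of $P^q$, so we may assume that $P^q\ge0$. By \eqref{eq:Pup}, $P^{q+1/4}\le0$. Let $y$ be the first zero of $s\mapsto P^s$ in $[q,q+\frac14]$. We show that $R^y>0$ on $(y,y+1)$.

Fix $x\in[q-\frac12,y)$, and consider the continuous function $s\mapsto R^s(x)$ on $[\max\{x,q\},y]$. By Proposition~\ref{prop:left}(ii) and Lemma~\ref{lem:rotate}, its value at each point is at least its values on a right neighbourhood of that point. So it is nonincreasing. If $x\ge q$, it starts at $0$ and at once becomes negative. If $x<q$, it starts at $R^q(x)$, which is negative by Lemma~\ref{lem:zero} applied to the reflected function. Thus $R^y(x)<0$. As $R^y(x+1)=-R^y(x)$, we obtain $R^y>0$ on $[q+\frac12,y+1)$.

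Together with Proposition~\ref{prop:left}, this shows that $R^y\ge\beta$ on $y+W$, and that $R^y>0$ on the rest of $(y,y+1)$. By \eqref{eq:beta}, $2\beta>|W|\beta$. Hence $\beta>0$, and the proof is complete.
\end{proof}

\section{Optimality}\label{se:sharp}

\subsection{Two obstructions}

We use the following standard facts \cite{BS94,Bou00}, stated in our coordinates. The measure $\mu_S$ is ergodic and depends continuously on $S$, and the Sturmian measures form a topological circle. If $\mu_S$ is not periodic, its support is a minimal Cantor set containing both endpoints of $S$, whose gaps are the arcs $\tau^n(S^c)$. This occurs for arbitrarily small $\gamma>0$.

\begin{lem}\label{lem:nec}
If $\mu_S$ is not periodic and maximizes $f$, then $P=0$, and $R\ge0$ on the support of $\mu_S$.
\end{lem}

\begin{proof}
Harriss and Jenkinson \cite[Theorem~4.9]{HJ07} proved that if a Sturmian measure maximizes a Lipschitz function, then the pre-Sturmian equation holds on some semicircle carrying it. Here $S$ is the only such semicircle, so $P=0$, and $\beta=\beta(f)$ in \eqref{eq:flat}.

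Let $\tilde g$ be a calibrated sub-action, which exists by \cite{Bou00}, and put $\phi=\tilde g-g$. Then $\phi\le\phi\circ T$ on $S$, with equality on the support. By minimality, $\phi$ is constant on the support. This constant is $\min\phi$, because $\phi\ge\phi\circ\tau^n$ and every $\tau$-orbit approaches the support. For $X$ in the support, $(f+\tilde g)(X)\ge(f+\tilde g)(X+1)$. Hence $R(X)\ge\phi(X+1)-\phi(X)\ge0$.
\end{proof}

\begin{lem}\label{lem:loop}
Let $(F_s)_{0\le s\le1}$ be a path of uniformly Lipschitz functions, continuous in the uniform norm, with $F_1=-F_0$.
\begin{itemize}
\item[(i)] If all maximizing measures of all $\pm F_s$ are Sturmian, then every Sturmian measure maximizes one of these functions.
\item[(ii)] If all $\pm F_s$ satisfy the Sturmian condition, then every semicircle is the semicircle of one of them.
\end{itemize}
\end{lem}

\begin{proof}
The functions $\pm F_s$ form a loop on which antipodal points are opposite functions. In (i) the maximizing measure is unique, since an average of two distinct invariant measures is not ergodic. So it varies continuously along the loop. In (ii) the calibrated sub-actions are unique up to constants and uniformly Lipschitz \cite[Lemmes~B and~C]{Bou00}. So they vary continuously, and so do the semicircles.

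In either case we have a continuous map from the loop to a circle. If it omits a point, the intermediate value theorem gives two antipodal points with the same image. Then one measure both maximizes and minimizes some $F_s$. So all invariant measures maximize $F_s$, contradicting uniqueness.
\end{proof}

In both applications we fix $S$ and let $\sigma$ run from $-\frac12$ to $\frac12$, with the same measure $\nu$ at the two ends. The end functions are then opposite.

\subsection{Proof of Theorem~B}

Choose $p<\frac14$ close to $\frac14$, and then $b_0$, such that
\[
\tfrac1{20}<b_0<\frac p{2+2p},\qquad (1-p)b_0+\tfrac p2>2c .
\]
This is possible because the last left side equals $\frac15$ at $p=\frac14$, $b_0=\frac1{10}$. Let $B:[-\frac12,\frac12]\to[b_0,\frac15]$ be continuous, with $B=b_0$ on $[-\frac12,b_0]\cup\{\frac12\}$ and $B(\sigma)=\sigma$ on $[b_0,\frac15]$. Take a small $\gamma>0$ for which $\mu_S$ is not periodic. Let $\nu_\sigma$ be the convolution of
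\[
(1-p)\,\delta_{B(\sigma)}+p\,\delta_{1/2}
\]
with a fixed smooth probability density supported in $(-\frac\gamma2,0)$. The resulting functions $f$ are smooth, and $\Gamma>2c$ if $\gamma$ is small. By Lemma~\ref{lem:loop}(i), it suffices to show that $\mu_S$ maximizes neither $f$ nor $-f$, for every $\sigma$. By Lemma~\ref{lem:nec}, this holds whenever $P\ne0$.

\smallskip
{\bf The range $-\frac12\le\sigma\le b_0$.} Consider first the limit $\gamma=0$, without convolution. Then $e$ is nonincreasing on $S$. For $\sigma<0$, the part of $S$ where $f_b'=1$ is longer than the part where $f_b'=-1$, and lies to its left. So $P>0$. For $0\le\sigma\le b_0$ we have $P_{1/2}=1-4\sigma$ and $P_{b_0}\ge-2b_0$. Hence
\[
P\ge p(1-4b_0)-2(1-p)b_0>0 .
\]
By continuity and compactness, $P>0$ on the whole range for small $\gamma$.

\smallskip
{\bf The range $\frac15\le\sigma\le\frac12$.} By \eqref{eq:Pup}, $P\le\frac p5-2(1-p)(b_0-\gamma)<0$.

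\smallskip
{\bf The range $b_0\le\sigma\le\frac15$.} As $\gamma\to0$, the measure $\mu_S$ tends to the point mass at $0$, and $f(0)\ge b_0-\gamma$. So $\int f\dif\mu_S>0$ for small $\gamma$. Since $f$ has Lebesgue mean zero, $\mu_S$ does not maximize $-f$.

Let $0<X\le\gamma$, and let $n$ be the largest integer with $2^{n+1}\gamma\le1$. On $[X,1]$ we have $V\ge\frac12X+\frac12V\circ T$. Iterating gives $V\ge(1-2^{-n})X$ on $[\gamma,2\gamma]$, and in particular $\zeta\ge(1-2^{-n})X$.

For $b\in[\sigma-\frac\gamma2,\sigma]$ we have $V(Ta')=0$ and $T(1+a)\in[\gamma,2\gamma]$. So $R_b(X)\le-\frac12(1-2^{-n})X$. For $b\in[\frac12-\frac\gamma2,\frac12]$, both $a$ and $a'$ are mapped into $[X,1]$ by $T$ and into $[1+X,2]$ by $T^2$. So $R_b(X)=3X-\frac32\zeta$. Altogether,
\[
R(X)\le\big(2p-\tfrac12+2^{-n}\big)X<0
\]
if $\gamma$ is small. The support of $\mu_S$ meets $(0,\gamma]$, so $\mu_S$ does not maximize $f$, by Lemma~\ref{lem:nec}. \qed

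\subsection{Proof of Theorem~C}

The upper bound follows from Theorem~A and \eqref{eq:fifty}. For the lower bound we use measures $\nu$ with density at most $1$, so that $|f''|\le1$. The ratio $f(0)/\eta(f)$ of the introduction is then at least $\Gamma/4$. Since $0.00949>\frac4{422}$, it suffices to find such a function with $\Gamma>0.00949$ that fails the Sturmian condition.

Fix $\gamma=\frac1{20}$, so that $u=0.18$. We first take $\sigma=\frac1{20}$ and construct a measure $\nu_0$ with $P=0$ for which $R$ changes sign on $S$.

For $0<b<\frac1{20}$ we have $e(0.95+b)=3+e(0.3+8b)$. This equals $5$ for $b<\frac1{64}$, is at least $5$ for $b<\frac3{160}$, and equals $4$ for $b>\frac3{160}$. Also $\int_C(e-4)=0.03$. Since $-P_b=5b+\int_{0.95}^{0.95+b}(e-4)$, we get
\[
0.007363<A:=-\int_0^{1/20}P_b\dif b<0.007404 .
\]
For $0.175\le a\le0.425$ we have $U(a)=2a+0.28$, hence $P_b=a$. Choose $l\in(0.0176,0.0178)$ with $l\,(0.425-\frac l2)=A$. Let $\nu_0$ be Lebesgue measure on $[0,\frac1{20}]\cup[0.475-l,0.475]$. Then $P=0$ and
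\[
\Gamma=\tfrac1{800}+A+\tfrac l{20}>0.00949 .
\]

By \eqref{eq:V}, $V(t)/(2X-\zeta)\to1-2^{-e(t)}$ boundedly as $X\searrow0$, for almost every $t\in S$. So \eqref{eq:Rb} gives
\[
\lim_{X\searrow0}\frac{R(X)}{2X-\zeta}=\tfrac54l-\int_C\big(\tfrac12-2^{-e}\big)
\le\tfrac54l-\tfrac7{16}\cdot\tfrac1{20}-\tfrac1{32}\cdot\tfrac3{160}<0 .
\]
On the other hand, $\mu_S$ is carried by the orbit $\{\frac1{30},\frac16,\frac{13}{30},\frac{29}{30}\}$. The function $f$ is positive at the first three points, and $f(\frac{29}{30})\ge-f(\frac1{30})$. So $\int_SR>0$ by \eqref{eq:beta}. Thus $S$ is the semicircle of neither $f$ nor $-f$.

It remains to put this function on a path along which $P\ne0$ elsewhere. Let $\nu_+$ and $\nu_-$ be Lebesgue measure on $[0.45,0.5]$ and on $[0,0.15]$. Both have $\Gamma>0.01$.

For $\nu_+$ we have $P>0$ when $-\frac12\le\sigma\le\frac1{20}$. Indeed, for $b\ge0.45$, $P_b$ is positive at $\sigma=\frac1{20}$, and $P_b=U(b-\sigma)+U(1-\sigma-b)-2$ decreases in $\sigma$ on $[-b,b]$. For $\sigma\le-b$ we have $f_b'\ge0$ on $S$.

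For $\nu_-$ we have $P<0$ when $\frac1{20}\le\sigma\le\frac12$. This follows from \eqref{eq:Pb}, since for $\sigma\le b\le0.15$,
\[
U(a)-a\le U(0.1)-0.1=0.26<0.28\le2\sigma+w_b .
\]

Now move $\sigma$ from $-\frac12$ to $\frac1{20}$ with $\nu=\nu_+$. Deform $\nu$ linearly to $\nu_0$ and then to $\nu_-$, and move $\sigma$ on to $\frac12$. Finally deform $\nu$ linearly back to $\nu_+$; here $P<0$ by \eqref{eq:Pup}. Along this path the density is at most $1$, we have $\Gamma>0.00949$, and $P$ vanishes only at $\nu_0$. So $S$ is never the semicircle of $\pm f$. By Lemma~\ref{lem:loop}(ii), one of these functions fails the Sturmian condition. \qed

\medskip
The exact value of $\kappa_*$ remains open. So does the borderline case $f(0)=\frac1{10}\lip(f)>0$ of Theorem~A.

\end{document}
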